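\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Col}{\operatorname{Out}_{\mathrm{Col}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{qHK}{Questions (Hertweck--Kimmerle)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

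\begin{document}

\title[Coleman automorphisms and Sylow centralizers]{Coleman Automorphisms and Sylow Centralizers for different Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative two questions of Hertweck and Kimmerle on Coleman automorphisms of finite groups. We also determine which groups occur as outer Coleman automorphism groups under the hypotheses of their questions.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a finite group $G$ may look inner at every prime and still fail to be inner. It is called a \emph{Coleman automorphism} if its restriction to each Sylow subgroup of $G$ is the restriction of an inner automorphism. We write $\Col(G)$ for the subgroup of $\Out(G)$ defined by these automorphisms. By an argument of D. B. Coleman \cite{Col}, every automorphism of $G$ induced by a unit of $\ZZ G$ is of this kind. For this reason $\Col(G)$ is a basic tool in the normalizer problem for integral group rings (see \cite{JM} and \cite{Her}).

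\medskip

In 1970, E. C. Dade \cite{Dad} showed that every finite abelian group is $\Col(G)$ for some metabelian group $G$. In 2002, M. Hertweck and W. Kimmerle \cite{HK} proved, using the Classification of Finite Simple Groups, that $\Col(G)$ is always abelian, and that it is trivial for simple groups. It is also trivial if $G$ has a normal $p$-subgroup containing its own centralizer (see \cite{Gro} and \cite{HK}). Hertweck and Kimmerle posed three questions, of which the last two are the following.

\begin{qHK}
Let $G$ be a finite group and let $p$ be a prime.
\begin{enumerate}[(i)]
\item Is $\Col(G)$ trivial if $\oh{p'}G=1$?
\item Is $\Col(G)$ trivial if $G$ has a unique minimal normal subgroup?
\end{enumerate}
\end{qHK}

By the result just quoted, both answers are affirmative for solvable groups. In 2018, A. Van Antwerpen \cite{VA} obtained further partial answers. In particular, he proved that $\Col(G)=1$ whenever $G$ has a minimal non-trivial characteristic subgroup which contains its own centralizer. We know of no earlier answer to either question in general.

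\medskip

Our first result shows that both questions have a negative answer, for every prime.

\begin{thmA}
Let $p$ be a prime and let $A$ be a finite abelian group of order not divisible by $p$. Then there is a finite group $G$, with a unique minimal normal subgroup, of order $p$, such that $\Col(G)\cong A$.
\end{thmA}

In particular, the hypothesis of (ii) places no restriction on the abelian group $\Col(G)$. The hypothesis of (i) does place one, which we can give exactly.

\begin{thmB}
Let $p$ be a prime, and let $A$ be a finite abelian group with Sylow $p$-subgroup $A_p$. There is a finite group $G$ with $\oh{p'}G=1$ and $\Col(G)\cong A$ if and only if either $p$ is odd and $A_p=1$, or $p=2$ and $A_p$ is elementary abelian.
\end{thmB}

The groups in Dade's theorem are solvable. At the other extreme, non-inner Coleman automorphisms exist even if there is no non-trivial solvable normal subgroup.

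\begin{thmC}
Let $A$ be a finite abelian group. There is a finite group $G$ with trivial solvable radical and $\Col(G)\cong A$ if and only if the Sylow $2$-subgroup of $A$ is elementary abelian.
\end{thmC}

The necessity of the conditions in Theorems B and C is a direct consequence of work of G. Glauberman, R. Guralnick, J. Lynd and G. Navarro (\cite{GGLN}, \cite{GL}). What is new here is that these are the only restrictions.

\medskip

The idea of the constructions is that an outer automorphism of a simple group can centralize Sylow subgroups for some primes, although not for all of them. If two groups have a common abelian quotient, then each prime at which the first group fails can be dealt with by the second. The simplest instance is
$$G=\{(x,y)\in\sym_5\times\sym_3 \mid x \text{ and } y \text{ have the same sign}\},$$
which has order $360$ and satisfies $\oh{3'}G=1$. Conjugation by $((4,5),1)$ is not inner on $G$. However, it centralizes a Sylow $3$-subgroup. It also agrees with conjugation by $((4,5),(1,2))\in G$ on a Sylow $2$-subgroup and on a Sylow $5$-subgroup.

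\medskip

For odd primes, this phenomenon is the only obstacle in question (i). Recall that the \emph{components} of $G$ are its subnormal quasisimple subgroups.

\begin{thmD}
Let $p$ be an odd prime and let $\mathcal S$ be a set of non-abelian finite simple groups of order divisible by $p$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $\Col(G)=1$ for every finite group $G$ such that $\oh{p'}G=1$ and $L/\zent L$ is isomorphic to a member of $\mathcal S$ for every component $L$ of $G$.
\item For every $S\in\mathcal S$, each automorphism of $S$ that centralizes a Sylow $p$-subgroup of $S$ is inner.
\end{enumerate}
\end{thmD}

Section \ref{sec:glue} contains the computation on which the examples rest. Theorem A is proved in Section \ref{sec:mono}, and Theorems B, C and D in Section \ref{sec:core}. At the end, we show that for $p=2$ the answer to (i) remains negative for class-preserving automorphisms.

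\section{Gluing along an abelian quotient}\label{sec:glue}

All groups are finite. To check that $\sigma\in\Aut(G)$ is a Coleman automorphism, it is enough to consider one Sylow subgroup for each prime. Indeed, if $\sigma$ acts on $R$ as conjugation by $g$, then it acts on $R^h$ as conjugation by $h^{-1}g\,\sigma(h)$.

\begin{lem}\label{basic}
Let $\sigma$ be a Coleman automorphism of $G$ and let $N$ be a normal subgroup of $G$. Then $\sigma(N)=N$, and $\sigma$ induces a Coleman automorphism of $G/N$. Also, $\Col(G\times H)\cong\Col(G)\times\Col(H)$ for every group $H$.
\end{lem}

\begin{proof}
The group $N$ is generated by elements of prime power order, and $\sigma$ maps each of these to a $G$-conjugate. Hence $\sigma(N)=N$. The Sylow subgroups of $G/N$ are images of Sylow subgroups of $G$, which gives the second assertion.

It follows that a Coleman automorphism of $G\times H$ has the form $(\sigma_1,\sigma_2)$, where $\sigma_1$ and $\sigma_2$ are Coleman automorphisms of $G$ and $H$. Conversely, every such pair is a Coleman automorphism, and it is inner if and only if both entries are.
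\end{proof}

We need the following result, which is \cite[Theorem 14]{HK}.

\begin{thm}[Hertweck--Kimmerle]\label{hk}
If $S$ is a non-abelian simple group, then there is a prime $r$ dividing $|S|$ such that every automorphism of $S$ that centralizes a Sylow $r$-subgroup of $S$ is inner.
\end{thm}

The next lemma is known, and we include the short proof.

\begin{lem}\label{rigid}
We have $\Col(X)=1$ in each of the following cases.
\begin{enumerate}[(a)]
\item $X$ is almost simple.
\item $X=V\rtimes C$, where $V$ is an abelian $p$-group and $C$ is a $p'$-group acting faithfully on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be a Coleman automorphism of $X$. We may replace $\sigma$ by its product with any inner automorphism. Notice that if $\sigma$ centralizes a normal subgroup $N$, then $x^{-1}\sigma(x)\in\cent XN$ for all $x\in X$.

(a) Let $S$ be the socle of $X$ and let $r$ be as in Theorem \ref{hk}. We may assume that $\sigma$ centralizes a Sylow $r$-subgroup of $X$, and hence one of $S$. Then $\sigma$ is inner on $S$, so we may assume instead that it centralizes $S$. Since $\cent XS=1$, we get $\sigma=1$.

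(b) As $V\in\Syl_p(X)$, we may assume that $\sigma$ centralizes $V$. The complements $C$ and $\sigma(C)$ are conjugate under $V$, and $V$ is abelian, so we may also assume that $\sigma(C)=C$. Then $x^{-1}\sigma(x)\in C\cap\cent XV=1$ for $x\in C$, and $\sigma=1$.
\end{proof}

Suppose now that $A$ is an abelian group and that $\pi_i\colon X_i\to A$ is a surjective homomorphism for $i=1,2$. Write $X=X_1\times X_2$, and define $\pi\colon X\to A$ by $\pi(x_1,x_2)=\pi_1(x_1)\pi_2(x_2)^{-1}$. The kernel of $\pi$ is the fiber product
$$X_1\times_A X_2=\{(x_1,x_2)\in X\mid \pi_1(x_1)=\pi_2(x_2)\},$$
which projects onto both $X_1$ and $X_2$. For each prime $r$, choose $R_i\in\Syl_r(X_i)$ and put
$$A_i(r)=\pi_i(\cent{X_i}{R_i}),\qquad Z_i=\pi_i(\zent{X_i}).$$
Since $A$ is abelian, $A_i(r)$ does not depend on the choice of $R_i$. If $r$ does not divide $|X_i|$, then $A_i(r)=A$.

\begin{thm}\label{glue}
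Let $G=X_1\times_AX_2$. For $x\in X$, let $\sigma_x$ be the automorphism of $G$ induced by conjugation by $x$.
\begin{enumerate}[(a)]
\item $\sigma_x$ is a Coleman automorphism if and only if $\pi(x)\in A_1(r)A_2(r)$ for every prime $r$.
\item $\sigma_x$ is inner if and only if $\pi(x)\in Z_1Z_2$.
\item If $\Col(X_1)=\Col(X_2)=1$, then every Coleman automorphism of $G$ has the form $\sigma_x$, and
$$\Col(G)\cong\Big(\bigcap_r A_1(r)A_2(r)\Big)\Big/Z_1Z_2 .$$
\end{enumerate}
\end{thm}

\begin{proof}
Since $G$ is normal in $X$, we have that $R=G\cap(R_1\times R_2)$ is a Sylow $r$-subgroup of $G$. Its projection to $X_i$ is a Sylow $r$-subgroup of $X_i$ contained in $R_i$, and so equals $R_i$. Therefore
$$\cent XR=\cent{X_1}{R_1}\times\cent{X_2}{R_2}.$$
Now $\sigma_x$ agrees on $R$ with an inner automorphism of $G$ if and only if $x\in\cent XR\,G$. This happens if and only if $\pi(x)\in\pi(\cent XR)=A_1(r)A_2(r)$, which proves (a). The same argument with $\cent XG=\zent{X_1}\times\zent{X_2}$ proves (b).

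For (c), let $\sigma$ be a Coleman automorphism of $G$. By Lemma \ref{basic}, it induces a Coleman automorphism of the quotient $X_i$ of $G$. By hypothesis, this is conjugation by some $x_i\in X_i$. Then $\sigma$ and $\sigma_{(x_1,x_2)}$ agree after composing with either projection, so they are equal. The formula now follows from (a) and (b).
\end{proof}

\begin{cor}\label{cover}
Suppose that $X_1$ and $X_2$ are groups as in Lemma \ref{rigid}. Assume that $Z_1=Z_2=1$, and that for each prime $r$ we have $A_1(r)=A$ or $A_2(r)=A$. Then $\Col(X_1\times_AX_2)\cong A$.
\end{cor}

\begin{proof}
Apply Lemma \ref{rigid} and Theorem \ref{glue}(c).
\end{proof}

\section{Groups with a unique minimal normal subgroup}\label{sec:mono}

In this section we prove Theorem A. Fix a prime $p$ and, by Dirichlet's theorem, a prime $q\equiv1\pmod p$. We begin by describing two groups attached to an integer $n>1$ not divisible by $p$.

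\begin{lem}\label{field}
Let $L=\SL_p(q^n)$, and let $\varphi$ be the automorphism of $L$ which raises matrix entries to the $q$th power. Then $L$ is quasisimple, $\zent L$ has order $p$, and $\varphi$ has order $n$ both in $\Aut(L)$ and in $\Out(L/\zent L)$. Moreover, $\varphi$ centralizes $\zent L$ and a Sylow $p$-subgroup of $L$.
\end{lem}

\begin{proof}
If $p=2$, then $n\ge3$ and $q^n\geq27$. So $L$ is quasisimple in all cases, and its center has order $\gcd(p,q^n-1)=p$. The order of a field automorphism in $\Out(\PSL_p(q^n))$ is its order as an automorphism of $\FF_{q^n}$.

The subgroup $\SL_p(q)$ is centralized by $\varphi$ and contains $\zent L$. Its index in $L$ is
$$q^{(n-1)p(p-1)/2}\prod_{i=2}^p\frac{q^{ni}-1}{q^i-1}\equiv n^{p-1}\not\equiv0\pmod p,$$
so it contains a Sylow $p$-subgroup of $L$.
\end{proof}

\begin{lem}\label{heis}
There is a $p$-group $Q$, with $Q'=\zent Q$ of order $p$, which has an automorphism $c$ of order $n$ with the following properties: $c$ centralizes $\zent Q$, the group $\langle c\rangle$ acts faithfully on $V=Q/\zent Q$, and $[V,c]=V$.
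\end{lem}

\begin{proof}
Let $K$ be a finite field of characteristic $p$ containing an element $\omega$ of multiplicative order $n$. Let $Q=K\times K\times\FF_p$, with
$$(a,b,z)(a',b',z')=\big(a+a',\,b+b',\,z+z'+\operatorname{Tr}_{K/\FF_p}(ab')\big).$$
The trace form is non-degenerate, so $Q'=\zent Q=\{(0,0,z)\mid z\in\FF_p\}$. The map $c\colon(a,b,z)\mapsto(\omega a,\omega^{-1}b,z)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $A=1$, take $G$ of order $p$. Otherwise, write $A=A^{(1)}\times\dots\times A^{(m)}$, where $A^{(j)}$ is cyclic of order $n_j>1$. Let $L_j,\varphi_j,Q_j,c_j$ and $V_j$ be given by Lemmas \ref{field} and \ref{heis} for $n=n_j$.

Map $L_j\rtimes\langle\varphi_j\rangle$ and $Q_j\rtimes\langle c_j\rangle$ onto $A^{(j)}$, with kernels $L_j$ and $Q_j$, by sending $\varphi_j$ and $c_j$ to the same generator. The fiber product is
$$G_j=(L_j\times Q_j)\rtimes\langle(\varphi_j,c_j)\rangle .$$
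Write
$$\hat G=\prod_jG_j,\qquad \hat X=\prod_j\big((L_j\rtimes\langle\varphi_j\rangle)\times(Q_j\rtimes\langle c_j\rangle)\big),\qquad \hat Z=\prod_j\big(\zent{L_j}\times\zent{Q_j}\big).$$
Then $\hat G$ is normal in $\hat X$, and $\hat Z$ is an elementary abelian $p$-group which is central in $\hat X$. Choose a homomorphism from $\hat Z$ onto a group of order $p$ that is injective on each of the $2m$ displayed factors, and let $Z_0$ be its kernel. We shall prove that
$$G=\hat G/Z_0$$
is as required.

Let $Z=\hat Z/Z_0$. The groups $L_j$ and $Q_j$ embed in $G$, and we identify them with their images. They commute with each other and each has center $Z$. They generate a normal subgroup $F$ of $G$ with $\zent F=Z$ and $G/F\cong A$.

\medskip
\textit{Step 1. $Z$ is the only minimal normal subgroup of $G$.}
\smallskip

The group $F$ centralizes the section $\prod_jV_j$ of $G$, and $G/F$ acts faithfully on this section. Hence $\cent GF\le F$, and $\cent GF=Z$.

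Let $M$ be a non-trivial normal subgroup of $G$. If $M$ centralizes $F$, then $M=Z$. Otherwise $[M,Y]\neq1$, where $Y$ is one of the groups $L_j$ or $Q_j$. Since $Y$ is normal in $G$, we have that $[M,Y]$ is a non-trivial normal subgroup of $Y$ contained in $M$. Now $Y$ is quasisimple or a $p$-group, and its center $Z$ has order $p$. So every non-trivial normal subgroup of $Y$ contains $Z$, and $Z\le M$.

\medskip
\textit{Step 2. Every element of $\hat X$ induces a Coleman automorphism of $G$.}
\smallskip

Fix $j$. By Lemma \ref{field}, $\varphi_j$ centralizes a Sylow $p$-subgroup of $L_j$. This is a Sylow $p$-subgroup of $L_j\rtimes\langle\varphi_j\rangle$, because $p$ does not divide $n_j$. If $r\ne p$, then a Sylow $r$-subgroup of $Q_j\rtimes\langle c_j\rangle$ is contained in $\langle c_j\rangle$, and is centralized by $c_j$. In the notation of Section \ref{sec:glue}, this says that
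$$A^{(j)}_1(p)=A^{(j)}\qquad\text{and}\qquad A^{(j)}_2(r)=A^{(j)}\quad\text{for all } r\neq p. \leqno(1)$$
By Theorem \ref{glue}(a), every element of $\hat X$ induces a Coleman automorphism of each $G_j$. By Lemma \ref{basic}, it therefore induces one of $\hat G$ and one of $G$.

\medskip
\textit{Step 3. We have $\Col(G/Z)\cong A$, and every Coleman automorphism of $G/Z$ is induced by an element of $\hat X$.}
\smallskip

The group $G/Z$ is the direct product over $j$ of the fiber products of
$$\PSL_p(q^{n_j})\rtimes\langle\varphi_j\rangle\qquad\text{and}\qquad V_j\rtimes\langle c_j\rangle$$
over $A^{(j)}$. The first of these groups is almost simple, and the second is as in Lemma \ref{rigid}(b). The center of the first is trivial, and the center of the second lies in $V_j$. The equalities (1) pass to these quotients. The claim now follows from Corollary \ref{cover}, Theorem \ref{glue}(c) and Lemma \ref{basic}.

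\medskip
\textit{Step 4. The natural map $\Col(G)\to\Col(G/Z)$ is an isomorphism.}
\smallskip

It is surjective by Steps 2 and 3. An element of its kernel is represented by an automorphism $\sigma$ that acts trivially on $G/Z$. Since $Z$ is central, $g\mapsto g^{-1}\sigma(g)$ is a homomorphism from $G$ to $Z$.

Each $L_j$ is perfect, and $Q_j=[Q_j,c_j]Q_j'$. Hence $F\le G'$, and $G/G'$ is a $p'$-group. So this homomorphism is trivial, and $\sigma=1$.

\medskip
The theorem follows from Steps 1, 3 and 4.
\end{proof}

\section{Groups with no normal $p'$-subgroups}\label{sec:core}

\subsection{Restrictions}
The restrictions in Theorems B and C come from the following result, which extends earlier theorems of Glauberman \cite{Gla} and F. Gross \cite{Gro}.

\begin{thm}\label{central}
Suppose that $\oh{p'}G=1$ and that $\sigma\in\Aut(G)$ centralizes $P\in\Syl_p(G)$. Let $n$ be the order of $\sigma$ in $\Out(G)$. If $p$ is odd, then $p$ does not divide $n$. If $p=2$, then $4$ does not divide $n$.
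\end{thm}

\begin{proof}
For $p$ odd, the main theorem of \cite{GGLN} states that an automorphism of $G$ of $p$-power order that centralizes $P$ is inner. We apply it to the $p$-part of $\sigma$.

For $p=2$, we use the two main theorems of \cite{GL}. The first states that the automorphisms of the centric linking system $\mathcal L$ of $G$ which are the identity on $P$ form an elementary abelian $2$-group, modulo conjugation by elements of $\zent P$. The second states that, when $\oh{2'}G=1$, an automorphism of $G$ inducing the identity on $\mathcal L$ has odd order in $\Out(G)$. By the first, the product of $\sigma^2$ with conjugation by a suitable element of $\zent P$ induces the identity on $\mathcal L$. By the second, $\sigma^2$ has odd order in $\Out(G)$.
\end{proof}

\begin{cor}\label{necessary}
Suppose that $\oh{p'}G=1$. If $p$ is odd, then $\Col(G)$ is a $p'$-group. If $p=2$, then $\Col(G)$ has no element of order $4$.
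\end{cor}

\begin{proof}
Every element of $\Col(G)$ is represented by an automorphism that centralizes a Sylow $p$-subgroup of $G$.
\end{proof}

\subsection{Trivial solvable radical}
We now glue two almost simple groups.

\begin{prop}\label{semisimple}
Let $n=2$, or let $n>1$ be a power of an odd prime. Then there is a group $G$ with trivial solvable radical such that $\Col(G)$ is cyclic of order $n$.
\end{prop}

\begin{proof}
Let $A$ be cyclic of order $n$. The solvable radical of $X_1\times_AX_2$ projects into the solvable radicals of $X_1$ and $X_2$. By Corollary \ref{cover}, it is therefore enough to find almost simple groups $X_1$ and $X_2$, mapping onto $A$, such that for each prime $r$ one of $A_1(r)$ and $A_2(r)$ is $A$.

Suppose first that $n=2$. Take $X_1=\sym_5$ and $X_2=\sym_7$, with the sign maps. We have $A_1(r)=A$ for $r\geq7$. Also $A_1(3)=A$, because $(4,5)$ centralizes $(1,2,3)$. In $\sym_7$, the transposition $(5,6)$ centralizes the Sylow $2$-subgroup $\langle(1,2,3,4),(1,3),(5,6)\rangle$, and $(6,7)$ centralizes $(1,2,3,4,5)$. Hence $A_2(2)=A_2(5)=A$.

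Suppose now that $n$ is a power of the odd prime $\ell$. Let
$$S_1=\Sz(2^n)\ \text{ if }\ell=3,\qquad S_1=\SL_2(2^n)\ \text{ if }\ell>3.$$
Then $S_1$ is simple, and we claim that $\ell$ does not divide $|S_1|$. The Suzuki groups have order prime to $3$. For $\ell>3$, we have $|S_1|=2^n(4^n-1)$ and $4^n\equiv4\not\equiv1\pmod\ell$, which proves the claim.

Choose a prime $q\equiv1\pmod{|S_1|}$, and let $S_2=\PSL_2(q^n)$. Each $S_i$ has a field automorphism $\varphi_i$ of order $n$, and $X_i=S_i\rtimes\langle\varphi_i\rangle$ is almost simple. Map $X_i$ onto $A$ with kernel $S_i$.

If $r$ does not divide $|S_1|$, then $\langle\varphi_1\rangle$ contains a Sylow $r$-subgroup of $X_1$, and so $A_1(r)=A$. If $r$ divides $|S_1|$, then $r\ne\ell$ and $q\equiv1\pmod r$. In this case,
$$|X_2:\PSL_2(q)|=n\,q^{n-1}\,\frac{q^{2n}-1}{q^2-1}\equiv n^2\not\equiv0\pmod r .$$
Since $\varphi_2$ centralizes $\PSL_2(q)$, it centralizes a Sylow $r$-subgroup of $X_2$. So $A_2(r)=A$.
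\end{proof}

\begin{proof}[Proof of Theorem C]
If $G$ has trivial solvable radical, then $\oh{2'}G=1$ by the Feit--Thompson theorem, and Corollary \ref{necessary} applies.

Conversely, suppose that the Sylow $2$-subgroup of $A$ is elementary abelian. Then $A$ is a direct product of cyclic groups whose orders are as in Proposition \ref{semisimple}. By Lemma \ref{basic}, the direct product of the corresponding groups is as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
The conditions are necessary by Corollary \ref{necessary}. If $p$ is odd and $A_p=1$, then the group $G$ of Theorem A satisfies $\oh{p'}G=1$. If $p=2$ and $A_2$ is elementary abelian, then the group $G$ of Theorem C satisfies $\oh{2'}G=1$.
\end{proof}

\subsection{The role of the components}

\begin{proof}[Proof of Theorem D]
Suppose that (b) fails for $S\in\mathcal S$. By Theorem \ref{central} applied to $S$, there is $t\in\Aut(S)$ which centralizes a Sylow $p$-subgroup of $S$ and has prime order $\ell\neq p$ in $\Out(S)$.

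Let $X_1=\langle S,t\rangle\le\Aut(S)$ and $A=X_1/S$. Let $X_2=V\rtimes A$, where $V$ is a faithful $\FF_pA$-module. Then $A_1(p)=A$, and $A_2(r)=A$ for all $r\ne p$. Also $Z_1=Z_2=1$. By Corollary \ref{cover}, the group $G=X_1\times_AX_2$ has $\Col(G)\cong A\neq1$.

Since $\oh{p'}{X_i}=1$ for $i=1,2$, we have $\oh{p'}G=1$. Since $G/S$ is solvable, $S$ is the only component of $G$. Thus (a) fails.

\medskip

Assume now that (b) holds. Let $G$ be as in (a), and let $\sigma$ be a Coleman automorphism of $G$. We may assume that $\sigma$ centralizes $P\in\Syl_p(G)$. As $\oh{p'}G=1$, the generalized Fitting subgroup $F$ of $G$ is the central product of $\oh pG$ and the components of $G$. Also, $\cent GF=\zent F$ is a $p$-group. Notice that $\sigma$ centralizes $\oh pG\le P$.

Let $L$ be a component of $G$. Since $L$ is subnormal, $P\cap L\in\Syl_p(L)$. Since $p$ divides $|L/\zent L|$, this subgroup is not contained in $\zent L$. It is contained in $L\cap\sigma(L)$, and distinct components commute, so $\sigma(L)=L$.

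By (b), $\sigma$ acts on $L/\zent L$ as conjugation by some $x_L\in L$. An automorphism of the perfect group $L$ which is trivial on $L/\zent L$ is trivial. Hence $\sigma$ acts on $L$ as conjugation by $x_L$. It follows that $\sigma$ acts on $F$ as conjugation by $x=\prod_Lx_L$.

Let $\tau$ be the product of $\sigma$ with conjugation by $x^{-1}$. Then $\tau$ centralizes $F$, so $g^{-1}\tau(g)\in\cent GF=\zent F$ for all $g\in G$. Therefore
$$\tau^k(g)=g\,\big(g^{-1}\tau(g)\big)^k$$
for all $k\geq 1$, and $\tau$ has $p$-power order. But $\tau$ and $\sigma$ have the same image in $\Out(G)$, and this image has order prime to $p$ by Corollary \ref{necessary}. We conclude that $\sigma$ is inner.
\end{proof}

\subsection{Class-preserving automorphisms}
An automorphism of $G$ induced by a unit of $\ZZ G$ also fixes every conjugacy class of $G$, and its square is inner (see \cite{JM}). For $p=2$, these further conditions do not repair question (i).

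\begin{prop}\label{classpres}
There is a group $G$ with $\oh{2'}G=1$ which has a non-inner class-preserving Coleman automorphism of order $2$.
\end{prop}

\begin{proof}
We use the example of G. E. Wall \cite{Wal}. Let $Q$ be the group of all maps $x\mapsto ax+b$ of $\ZZ/8\ZZ$ with $a$ odd. Let $c$ be the automorphism of $Q$, of order $2$, which replaces $b$ by $b+4$ if $a\in\{3,5\}$ and fixes the other maps.

Conjugation by translations changes $b$ by an arbitrary multiple of $a-1$, so $c$ is class-preserving. If $c$ were inner, it would be induced by a translation $x\mapsto x+u$, since $c$ centralizes the translations. The cases $a=3$ and $a=7$ would then give $2u\equiv4$ and $6u\equiv0\pmod 8$, which is impossible.

Let $X_1=\sym_7$ and $X_2=Q\rtimes\langle c\rangle$. Map both onto a group $A$ of order $2$, with kernels $\alt_7$ and $Q$, and let $G=X_1\times_AX_2$. Then $\oh{2'}G=1$. Let $t=(5,6)$, and let $\sigma$ be conjugation by $(t,1)$.

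We saw in Proposition \ref{semisimple} that $A_1(2)=A$, and $A_2(r)=A$ for odd $r$ because $X_2$ is a $2$-group. Also $Z_1=1$, and $Z_2=1$ because $c$ is not inner. By Theorem \ref{glue}, $\sigma$ is a non-inner Coleman automorphism, and it has order $2$.

Finally, let $(x,y)\in G$, so that $\sigma(x,y)=(x^t,y)$. If $x$ is odd, then $t=xa$ for some $a\in\alt_7$. Hence $\sigma(x,y)$ is the conjugate of $(x,y)$ by $(a,1)\in G$. If $x$ is even, then $y\in Q$ and $y^c=y^w$ for some $w\in Q$. Hence $\sigma(x,y)$ is the conjugate of $(x,y)$ by $(t,cw^{-1})\in G$.
\end{proof}

We do not claim that this automorphism is induced by a unit of $\ZZ G$, and our results do not decide the normalizer problem for groups with $\oh{2'}G=1$. Proposition \ref{classpres} shows that a positive solution for these groups would need more than the three properties of such automorphisms recalled in this paper.

\end{document}
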